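# Exact conditions for scaling behavior in land markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaizoji found that Japanese land prices have a power law tail, that their year-to-year ratios have power law tails on both sides, and that the fluctuations grow linearly with the logarithm of the price. He called for a random matching theory with these properties. We determine exactly when the three laws, read as asymptotic laws, can hold together. Let $\alpha,\alpha'$ be the price exponents in successive years, $\beta_\pm$ the exponents of the ratio, and $b$ the slope of the fluctuations. The necessary and sufficient condition is $2b/\alpha-1/\beta_-\le 1/\alpha'-1/\alpha\le 1/\beta_+$, whatever the dynamics. In a range that contains the Japanese estimates, every admissible history of exponents is generated by a random matching market. In a steady state of such a market, the first law implies the other two. We also solve a second market in which both power laws hold exactly at every scale.

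## 1. Introduction

Power laws describe the sizes of firms, incomes and cities, and a main task of econophysics is to find the mechanisms behind them and the relations between their exponents [1,2]. Land is a good test case, because the same plots are valued every year. Kaizoji [3] found three regularities in the assessed values for Japan: a power law for prices, a two-sided power law for relative prices, and a standard deviation linear in the log price. He also found that the standardized relative prices collapse onto one curve, which he fitted by power laws. He proposed these findings as requirements for any theory, and suggested random matching as the mechanism.

Later theories cover only part of the findings. A trade network reproduces the power law of land values [4]. Fujiwara et al. [5] derive a power law from detailed balance and Gibrat's law, which says that growth is independent of size. Ishikawa [6] relates the yearly change of the exponent of land prices to a modified symmetry, detailed quasi-balance. He too assumes Gibrat's law in the tail, so the fluctuations there do not grow with the price. Where this assumption is dropped, the derivations give a log-normal distribution [7,8]. To our knowledge, no one has determined when all three regularities are compatible, or derived them in one market.

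Here we do both. The main result, Theorem 3, is a necessary and sufficient condition on the exponents that uses neither a balance law nor Gibrat's law. Theorems 1 and 2 supply the markets that realize it, and Theorem 4 treats a finite range of prices.

Our markets apply the exchange rules of [9–11], in modified form, to log prices. Theorem 1 builds on the theory of thin-tailed random recursions [12–15]. The description of exponential moments in [14] excludes the case needed here, in which a weight equal to one occurs together with a second nonzero weight. Precise tails for recursions with one weight are studied in [15], and a criterion for a pure exponential tail of multiplicative Lindley recursions is given in [16].

## 2. Theoretical Results

### 2.1 The laws and the model

Let $S(t)$ be the price of a randomly chosen plot in year $t$. Put $s=\ln S(t)$, $s'=\ln S(t+1)$ and $R=s'-s=\ln r$, where $r$ is the relative price.

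A random variable $W$ has *exponent* $\gamma\in(0,\infty)$ if $y^{-1}\ln P(W>y)\to-\gamma$ as $y\to\infty$. Then $Ee^{qW}$ is finite for $0\le q<\gamma$ and infinite for $q>\gamma$. The tail is *pure* if $P(W>y)\sim Ce^{-\gamma y}$ with $0<C<\infty$, so that $e^W$ has an ordinary power law tail. We state the findings of [3] as follows.

- **(I)** $s$ and $s'$ have exponents $\alpha$ and $\alpha'$.
- **(II)** $R$ and $-R$ have exponents $\beta_+$ and $\beta_-$.
- **(III)** The standard deviation $\sigma(s)$ of $R$ given $s$ satisfies $\sigma(s)/s\to b>0$ as $s\to\infty$.
- **(IV)** The conditional law of $z=(R-E[R\mid s])/\sigma(s)$ converges weakly as $s\to\infty$.

In [3] the distribution is plotted against $\ln r$, while $\sigma$ is defined for $r$. The observed changes are a few percent, so $r-1$ and $\ln r$ agree to first order. Our theorems concern $\ln r$.

Consider now $N$ plots with prices $S_i=S_0e^{x_i}$, where $x_i\ge0$ is the premium for location. Each year the owner of plot $i$ meets a buyer, who compares it with a plot $j$ chosen uniformly at random. The new premium is

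$$x_i'=Ax_i+Bx_j+\eta .$$

Here $A$ revises the plot's own premium, $B$ is the weight of the comparison, and $\eta$ is the value of improvements. The triple $(A,B,\eta)$ is drawn afresh at each meeting, and we call its law the *rule*. Its entries are nonnegative and bounded, so no power law is put in by hand. They may be dependent. We assume that $A$ is not constant, and write

$$\theta=\operatorname{ess\,sup}A,\qquad v=1-\operatorname{ess\,inf}A,\qquad u=\operatorname{ess\,sup}B .$$

Start from independent, identically distributed premiums. With probability $1-O(4^t/N)$, no plot is repeated among the comparisons on which two given plots depend in year $t$. Hence, as $N\to\infty$, the empirical distribution converges to the law of $X_t$, where

$$X_{t+1}=AX_t+Y_t,\qquad Y_t=B\tilde X_t+\eta. \tag{1}$$

Here $\tilde X_t$ is a copy of $X_t$, and $X_t$, $\tilde X_t$ and $(A,B,\eta)$ are independent. A *steady state* is a law preserved by (1).

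### 2.2 The distribution of the land price

We first find all the rules that sustain a power law.

**Theorem 1.** *Fix a rule with $u<1$. There is a steady state with an exponent $\alpha\in(0,\infty)$ if and only if*

- **(C1)** *$A\le1$ almost surely,*
- **(C2)** *$P(A=1,\ B+\eta>0)>0$, and*
- **(C3)** *either $E(A+B)<1$ and $E\eta>0$, or $E(A+B)=1$ and $\eta=0$.*

*Under these conditions $X_t$ converges in law to such a steady state $X$ from every initial law with positive mean and finite variance. With $Y=B\tilde X+\eta$, the exponent solves*

$$g(\alpha)=1,\qquad g(q)=E[e^{qY};A=1]. \tag{2}$$

*If also $P(A=1,B>0)>0$, the tail is pure if and only if $I=E[(1-A)^{-1};A<1]$ is finite.*

**Proof.** *Step 1: the equation for $\alpha$.* This step adapts the exponential moment criterion of [13,15]. Assume (C1), and let $X$ be a steady state that is not identically zero. Put $p=P(A=1)<1$ and

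$$\varphi(q)=Ee^{qX},\qquad \psi(q)=E[\varphi(Aq)e^{qY};A<1].$$

Suppose that $\alpha:=\sup\{q:\varphi(q)<\infty\}$ is positive. By (1), $\varphi=g\varphi+\psi$. Since $\psi>0$,

$$g(q)<1\quad\text{and}\quad\varphi(q)=\frac{\psi(q)}{1-g(q)}\qquad(q<\alpha). \tag{3}$$

Under (C2) we have $g(q)\to\infty$ as $q\to\infty$, so (C2) implies $\alpha<\infty$.

Whenever $\alpha<\infty$, fix $q_1>\alpha$ with $uq_1<\alpha$. Then $E[e^{qY}\mid A]\le K$ for $0\le q\le q_1$ and some constant $K$. Thus $g$ is smooth near $\alpha$, and $g(\alpha)\le1$.

Suppose $g(\alpha)<1$. By dominated convergence there are $q_2\in(\alpha,q_1)$ and $\delta\in(0,1)$ with $\lambda=E[e^{q_2Y};A>1-\delta]<1$. Take $q\in(\alpha,q_2)$ with $(1-\delta)q<\alpha$, and let $\varphi_n=E\min(e^{qX},n)$. Splitting (1) at $A=1-\delta$ gives

$$\varphi_n\le\lambda\varphi_n+K\varphi((1-\delta)q).$$

So $\varphi_n$ is bounded in $n$, and $\varphi(q)<\infty$. This contradicts $q>\alpha$ and proves (2).

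*Step 2: necessity.* Let a steady state have exponent $\alpha$. Its mean $m\in(0,\infty)$ satisfies $m=E(A+B)m+E\eta$, which gives (C3). If $P(A>1)>0$, then $\varphi(q)\ge E\varphi(Aq)=\infty$ for some $q<\alpha$. This is impossible, so (C1) holds. Step 1 now gives $g(\alpha)=1>p$, which requires (C2).

*Step 3: convergence.* Assume (C1)–(C3). We use Rösler's method [12]. The means $EX_t$ converge to some $m>0$ with $m=E(A+B)m+E\eta$. Moreover

$$\rho=E(A^2+B^2)\le EA+uEB<1 .$$

The last inequality follows from (C3) if $EB>0$, and from $EA<1$ otherwise. The difference $D_t$ between two solutions of (1) driven by the same coefficients obeys

$$ED_{t+1}^2=\rho\,ED_t^2+2E(AB)(ED_t)^2. \tag{4}$$

So (1) is a contraction, in the quadratic Wasserstein metric, on laws with mean $m$ and finite variance. Let $X$ be its fixed point. Comparing $X_t$ with $X$, we have $ED_t\to0$, and (4) gives convergence.

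To see that $\alpha>0$, consider

$$F(q)=E\exp\{q[(A+B-1)m+\eta]+\Lambda q^2(A^2+B^2-1)\}.$$

We have $F(0)=1$ and $F'(0)=0$, and $F''(0)<0$ if $\Lambda$ is large. Hence $F\le1$ on some interval $[0,q_0]$. On that interval, (1) therefore preserves the bound $Ee^{qX_t}\le e^{mq+\Lambda q^2}$. Starting from the constant $m$ and using Fatou's lemma, we obtain the same bound for $X$. Step 1 then gives $0<\alpha<\infty$ and (2).

*Step 4: the tail.* By (3), $X$ has the law of an independent sum $W+\Sigma$. Here $W\ge0$ has the law of $AX+Y$ given $A<1$. The variable $\Sigma$ is a sum of $\nu$ independent terms, each with the law of $Y$ given $A=1$, where $P(\nu=j)=(1-p)p^j$ for $j\ge0$.

Since $g(\alpha)=1$ and $g'(\alpha)<\infty$, the Cramér–Lundberg estimate of renewal theory applies [17, Ch. XI]. It states that $e^{\alpha y}P(\Sigma>y)$ is bounded, and is bounded away from zero for large $y$. If the terms are non-arithmetic, it converges to $(1-p)/(\alpha g'(\alpha))$. The lower bound and Markov's inequality show that $X$ has exponent $\alpha$.

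Now let $P(A=1,B>0)>0$, and let $\chi$ be the characteristic function of $X$. Since $X$ is not constant, the set where $|\chi|=1$ is either $\{0\}$ or $t_0\mathbb Z$ with $t_0>0$. In the second case, $1=|\chi(t_0)|\le E|\chi(Bt_0)|$ forces $B$ to be an integer almost surely, although $P(0<B<1)>0$. So $|\chi(t)|<1$ for $t\ne0$, and the terms of $\Sigma$ are non-arithmetic. Conditioning on $W$ gives

$$e^{\alpha y}P(X>y)\to\frac{\psi(\alpha)}{\alpha g'(\alpha)}\in(0,\infty].$$

This follows from dominated convergence if $\psi(\alpha)<\infty$, and from Fatou's lemma otherwise.

*Step 5: finiteness of $\psi(\alpha)$.* By convexity there are $c_1,c_2>0$ such that

$$c_1(\alpha-q)\le1-g(q)\le c_2(\alpha-q)\qquad(0\le q\le\alpha).$$

The function $\psi$ is nondecreasing, and $\psi(0)=1-p$. So (3) gives

$$\psi(\alpha)\ge E[\varphi(A\alpha);A<1]\ge\frac{(1-p)I}{c_2\alpha}.$$

Conversely, for $0\le q<\alpha$ and $A<1$, (3) gives $\varphi(Aq)\le\psi(q)/(c_1\alpha(1-A))$. Therefore

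$$\psi(q)\le K\varphi((1-\delta)\alpha)+\psi(q)\,\frac{K}{c_1\alpha}\,E[(1-A)^{-1};1-\delta<A<1].$$

If $I<\infty$, the coefficient of $\psi(q)$ on the right is below $1/2$ for small $\delta$. Letting $q\uparrow\alpha$ gives $\psi(\alpha)<\infty$. ∎

### 2.3 The distribution of the relative land price

We next show that the relative prices inherit their laws from the prices. The market need not be steady.

**Theorem 2.** *Let $X_t$ have exponent $\alpha$, and let the rule of year $t$ satisfy $0<u<\theta$ and $v>0$. Then (I)–(IV) hold, with*

$$\alpha'=\frac{\alpha}{\theta},\qquad \beta_+=\frac{\alpha}{\max(u,\theta-1)},\qquad \beta_-=\frac{\alpha}{v},\qquad b^2=\operatorname{Var}A. \tag{5}$$

*Moreover $\sigma(s)=a+bs+O(1/s)$ for a constant $a$, and $z$ converges in law to $(A-EA)/b$.*

*Suppose also that the tail of $X_t$ is pure, that $u\ne\theta-1$, and that each of the events $A=\theta$, $A=1-v$, $B=u$ has positive probability. Then all the tails in (I) and (II) are pure.*

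**Proof.** Write $X=X_t$. Let $(H_1,H_2,H_3)$ be bounded and independent of $(X,\tilde X)$, and suppose that $M=\operatorname{ess\,sup}\max(H_1,H_2)>0$. We claim that

$$W=H_1X+H_2\tilde X+H_3$$

has exponent $\alpha/M$. By symmetry we may take $M=\operatorname{ess\,sup}H_1$.

Since $W\le M(X+\tilde X)+\text{const}$, we have $Ee^{qW}<\infty$ for $0\le q<\alpha/M$. This gives the upper bound. For the lower bound, fix $K$ with $P(\tilde X\le K)>0$. There is a constant $K'$ such that, for $0<\epsilon<M$,

$$P(W>y)\ge P(H_1>M-\epsilon)\,P(\tilde X\le K)\,P\big((M-\epsilon)X>y+K'\big).$$

The claim follows on letting $\epsilon\to0$.

Suppose next that $P(X>y)\sim Ce^{-\alpha y}$ and $\operatorname{ess\,sup}H_2<M$. We argue as in Breiman's lemma [18]. Put $W_0=H_2\tilde X+H_3$. The quantity $e^{\alpha y/M}P(W>y\mid H_1,W_0)$ is bounded by a constant times $e^{\alpha W_0/M}$, which is integrable. It converges to $Ce^{\alpha W_0/M}$ if $H_1=M$, and to zero otherwise. So the tail of $W$ is pure when $P(H_1=M)>0$.

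The variables $X_{t+1}$, $R$ and $-R$ correspond to the triples $(A,B,\eta)$, $(A-1,B,\eta)$ and $(1-A,-B,-\eta)$. This proves the statements on tails.

Finally, given $X=x=s-\ln S_0$, we have $R=(A-1)x+Y_t$, and so

$$\sigma^2=b^2x^2+2x\operatorname{Cov}(A,Y_t)+\operatorname{Var}Y_t .$$

The expansion of $\sigma$ and the limit of $z$ follow as $x\to\infty$. ∎

In a steady state with an exponent and $0<u<1$, Theorem 1 gives $\theta=1$ and $v>0$. The power law of prices thus implies (II)–(IV), with $\beta_+=\alpha/u$ and $\beta_-=\alpha/v$. Large values of $\beta_\pm$ reflect small yearly revisions. The 1998 estimates $\alpha=1.76$, $\beta_+=112.37$ and $\beta_-=26.11$ of [3] correspond to $u=0.016$ and $v=0.067$.

### 2.4 The relation between the exponents

We now allow an arbitrary joint distribution of $S(t)$ and $S(t+1)$.

**Theorem 3.** *Let $\alpha,\alpha',\beta_+,\beta_-,b$ be positive numbers.*

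*(a) There is a joint distribution satisfying (I)–(III) if and only if*

$$\boxed{\ \frac{2b}{\alpha}-\frac1{\beta_-}\ \le\ \frac1{\alpha'}-\frac1\alpha\ \le\ \frac1{\beta_+}\ } \tag{6}$$

*(b) If (I)–(IV) hold, the limit law of $z$ is supported in an interval of length at most $L/b$, where $L=\alpha/\alpha'-1+\alpha/\beta_-$.*

*(c) Take any sequence of yearly values that satisfy (6), $\beta_-\ge\alpha$ and $\beta_+>\alpha'$, each year's $\alpha'$ being the next year's $\alpha$. Then the market (1), started in a steady state and run with suitable yearly rules, satisfies (I)–(IV) with these values and with pure tails. If the values are constant in time, one fixed rule suffices, and its steady state attracts every initial law with positive mean and finite variance.*

**Proof.** Put $\theta=\alpha/\alpha'$ and $v=\alpha/\beta_-$. Then $L=\theta-1+v$, and the left inequality in (6) reads $2b\le L$.

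*Necessity in (a).* We have

$$P\big(s'>y/\alpha+y/\beta_+\big)\le P(s>y/\alpha)+P(R>y/\beta_+)=e^{-y+o(y)}.$$

Hence $\alpha'(1/\alpha+1/\beta_+)\ge1$, which is the right inequality.

For the left inequality, fix $\epsilon>0$ and consider the price range $G_y=\{y<s\le(1+\epsilon)y\}$. By (I), $P(G_y)=e^{-\alpha y+o(y)}$. Put

$$j_-=-(v+\epsilon)y,\qquad j_+=(\theta-1+\epsilon)y .$$

On $G_y$, the event $R>j_++h$ implies $s'>(\theta+\epsilon)y+h$. We bound the probability of the latter by (I), and that of $R<j_--h$ by (II). We then divide by $P(G_y)$ and use $\alpha'\theta=\beta_-v=\alpha$. This gives $\gamma>0$ such that, for all large $y$ and all $h\ge0$,

$$P(R>j_++h\mid G_y)+P(R<j_--h\mid G_y)\le2e^{-\gamma(y+h)}. \tag{7}$$

Taking $h=0$ shows that $j_-\le j_+$. The interval $J=[j_-,j_+]$ has length $(L+2\epsilon)y$. By (7), the conditional mean square distance from $R$ to $J$ tends to zero. Let $j_0$ be the midpoint of $J$. A variance is at most the mean square deviation from any constant, so for large $y$

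$$(b-\epsilon)y\le E[\sigma(s)^2\mid G_y]^{1/2}\le E[(R-j_0)^2\mid G_y]^{1/2}\le\tfrac12(L+2\epsilon)y+o(1).$$

Letting $y\to\infty$ and then $\epsilon\to0$ gives $2b\le L$.

*Sufficiency in (a).* Since $0<2b\le L$, there is $p\in(0,1)$ with $p(1-p)L^2=b^2$. Define

$$P(A=\theta)=p,\qquad P(A=1-v)=1-p, \tag{8}$$

so that $\operatorname{Var}A=b^2$. Let $V$ be an independent exponential variable with mean one. Take $(s,s')$ to be $(V/\alpha,\,AV/\alpha)$ or $(-V/\beta_+,\,0)$, each with probability $1/2$. Then (I) holds, $-R$ has exponent $\beta_-$, and $\sigma(s)=bs$ for $s>0$. Also $R$ has exponent $\beta_+$, because $(\theta-1)/\alpha\le1/\beta_+$.

*Part (b).* Let $z_1<z_2$ lie in the support of the limit law, and suppose $b(z_2-z_1)>L$. Choose a small $\epsilon>0$ with $(b-\epsilon)(z_2-z_1-2\epsilon)>L+2\epsilon$. For all large $s$, the events $z<z_1+\epsilon$ and $z>z_2-\epsilon$ both have conditional probability at least some $p_0>0$. On $G_y$, the corresponding sets of values of $R$ are farther apart than the length of $J$, so one of them misses $J$. Thus $P(R\notin J\mid G_y)\ge p_0$, contrary to (7).

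*Part (c).* Take $A$ as in (8). It is nonnegative because $\beta_-\ge\alpha$. Let $u=\alpha/\beta_+$ if the right inequality in (6) is strict, and $u=\alpha/(2\beta_+)$ otherwise. Independently of $A$, let $B=u$ with a small positive probability and $B=0$ otherwise. Let $\eta$ be a positive constant.

Then $0<u<\theta$, $u\ne\theta-1$ and $\max(u,\theta-1)=\alpha/\beta_+$. By Theorem 2, this rule takes a pure tail with exponent $\alpha$ to a pure tail with exponent $\alpha'$, and gives the required $\beta_\pm$ and $b$. The construction can therefore be repeated year after year.

If $\alpha'=\alpha$, then $\theta=1$, and $E(A+B)<1$ once $P(B=u)$ is small. Theorem 1 gives an attracting steady state with a pure tail. Multiplying $\eta$ by a constant multiplies $X$ by that constant, so $\eta$ can be chosen to make the exponent $\alpha$. Such a state, which exists for every $\alpha$, also starts a general sequence. ∎

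The proof of necessity uses only a lower bound on $\sigma(s)/s$. So (I) and (II) exclude $\sigma(s)/s\to\infty$, and in this sense the linear growth found in [3] is the fastest possible. In a steady market, (6) reduces to $b\le\alpha/(2\beta_-)$.

Part (b) shows that one requirement of [3] has to be modified. The collapsed curve cannot be a power law without a cutoff at arbitrarily high prices. The bound $L/b$ is attained by (8).

Table 1 evaluates (6) from the published estimates. It holds in all five intervals. These estimates are fits over finite ranges with sizeable errors, so the table is only a consistency check.

| Years | $2b/\alpha-1/\beta_-$ | $1/\alpha'-1/\alpha$ | $1/\beta_+$ |
|---|---|---|---|
| 1995–1996 | −0.061 | −0.029 | 0.011 |
| 1996–1997 | −0.047 | −0.044 | 0.011 |
| 1997–1998 | −0.031 | −0.013 | 0.009 |
| 1998–1999 | −0.039 | 0.000 | 0.008 |
| 1999–2000 | −0.037 | 0.003 | 0.009 |

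*Table 1. The terms of (6), from Tables 1 and 2 of [3]. The value $b=0.0064$, reported for 1997–1998, is used in every row.*

### 2.5 An exactly solvable market

The preceding results concern limits of large prices. Finally, we give a market whose power laws are exact at every scale.

There are $N\ge2$ plots and $(k-1)N$ buyers, with $k\ge4$. Put $n=kN$. Each plot has a premium $x>0$, and each buyer has a positive reserve on the same logarithmic scale. The sum of all premiums and reserves is $n/\alpha$. Fix $u,v>0$ with $c=u+v<1$.

Each year the buyers are divided at random into groups of $k-1$, one for each plot. Let $T$ be the sum of the plot's premium and the reserves in its group. One buyer, chosen at random from the group, bargains with the owner. Call this buyer's reserve $w$. Draw $\tau$ uniformly from $(0,c)$, and independently draw $\xi\in(0,1)$ with density

$$f(\xi)=\kappa\,(k-1)(1-\xi)^{k-2}(1-c\xi)^{1-k},$$

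where $\kappa\in(0,1)$ is the normalizing constant. The bargaining range is

$$[\,x-\tau\xi T,\ x+(c-\tau)\xi T\,].$$

A deal is made if this range lies in $[0,x+w]$. In that case $R=u\xi T$ when $\tau<v$, and $R=-v\xi T$ otherwise. Without a deal, $R=0$. The pair $(x,w)$ becomes $(x+R,w-R)$.

**Theorem 4.** *(a) From every initial law with a density, the market converges in total variation to the uniform law on its simplex of states. In this steady state, in the limit $N\to\infty$, we have for every $y\ge0$*

$$P(x>y)=e^{-\alpha y},\quad P(R>y)=\frac{\kappa v}{c}\,e^{-\alpha y/u},\quad P(R<-y)=\frac{\kappa u}{c}\,e^{-\alpha y/v}. \tag{9}$$

*For finite $N$, the same formulas hold with each factor $e^{-t}$ replaced by $(1-t/n)_+^{n-1}$.*

*(b) Let $N=\infty$, and fix $\alpha$, $u/v$ and $\delta,K>0$. Put $\mu=x+(k-1)/\alpha$. As $c\to0$, uniformly in $k$ and in $\delta\le\alpha x\le Kk$,*

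$$\sigma=(1+o(1))\,b_k\sqrt{\mu^2+(k-1)/\alpha^2},\qquad b_k=\sqrt{\frac{2uv}{k(k+1)}}. \tag{10}$$

*If also $k\to\infty$, then on this range $\sigma/(b_k\mu)\to1$, and $z$ converges to the law with*

$$P(z>y)=\frac vc\,e^{-y\sqrt{2v/u}},\qquad P(z<-y)=\frac uc\,e^{-y\sqrt{2u/v}}\qquad(y\ge0). \tag{11}$$

**Proof.** *Invariance.* Condition on the matching, on $\xi$, on $x+w$ and on all other coordinates. Under the uniform law, $(x,\tau)$ is then uniform on a rectangle. Where a deal is made, consider the map

$$(x,\tau)\mapsto\begin{cases}(x+u\xi T,\ \tau+u)&\text{if }\tau<v,\\ (x-v\xi T,\ \tau-v)&\text{if }\tau\ge v.\end{cases}$$

It leaves the bargaining range unchanged and rotates $\tau$ modulo $c$. So it is a bijection of the set of deals, and it preserves area because it is piecewise a translation. Each meeting therefore preserves the uniform law.

*Convergence.* On a compact subset of the open simplex, every sufficiently small $\xi$ leads to a deal. Each transfer $R$ thus has a component with density bounded below near zero. Take a finite sequence of matchings in which every plot bargains with every buyer. The transfers span all directions in the simplex. After this sequence, or any longer one, the law of the state dominates a multiple of Lebesgue measure on a ball about the starting point, uniformly on the compact set.

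Chaining these balls shows that the chain is Lebesgue irreducible and aperiodic. Such a chain converges in total variation to its invariant law from almost every starting point [19, Theorem 4].

*The exact laws.* Under the uniform law, $\alpha x/n$ is $\mathrm{Beta}(1,n-1)$ and $\alpha T/n$ is $\mathrm{Beta}(k,n-k)$. The $k$ shares of $T$ are uniform on their simplex and independent of $T$. Hence, given $(\xi,\tau,T)$, a deal has probability

$$P\big(x/T\ge\tau\xi,\ w/T\ge(c-\tau)\xi\big)=(1-c\xi)^{k-1}.$$

This cancels the last factor of $f$. So a deal has probability $\kappa$. Given a deal, $\xi$, $\tau$ and $T$ are independent, $\xi$ is $\mathrm{Beta}(1,k-1)$, and the other two keep their laws.

The product of independent $\mathrm{Beta}(1,k-1)$ and $\mathrm{Beta}(k,n-k)$ variables is $\mathrm{Beta}(1,n-1)$. Thus $\xi T$, given a deal, has the unconditional law of $x$. This proves the formulas for finite $N$, and (9) follows.

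*Part (b).* For $N=\infty$ the reserves are independent and exponential with mean $1/\alpha$. Given $x$, the sum $T$ has mean $\mu$ and variance $(k-1)/\alpha^2\le\mu^2/(k-1)$. Write $R=\zeta\xi T\,\mathbf 1_{\rm deal}$. Here $\zeta$ equals $u$ with probability $v/c$ and $-v$ otherwise, so $E\zeta=0$ and $E\zeta^2=uv$.

Let $\xi_0$ be $\mathrm{Beta}(1,k-1)$. The density of $k\xi_0$ at $t$ is at most $e^{-t/2}$, and $E(k\xi_0)^2=2k/(k+1)$. The density of $k\xi$ is this density multiplied by $\kappa(1-ct/k)^{1-k}$. For $c\le1/2$, the factor $(1-ct/k)^{1-k}$ lies between $1$ and $e^{2ct}$. So, as $c\to0$, we have $\kappa\to1$, and the law and moments of $k\xi$ approach those of $k\xi_0$, uniformly in $k$.

Since $\mu/k\le(K+1)/\alpha$, the variable $\xi T$ is bounded in probability. A deal can fail only if $c\xi T>\min(x,w)$, and this probability tends to zero uniformly. The independent variables $\zeta/\sqrt{uv}$, $k\xi$ and $T/\mu$ have bounded fourth moments. Removing $\mathbf 1_{\rm deal}$ therefore changes the first two moments of $kR/(\mu\sqrt{uv})$ by $o(1)$, which gives (10).

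If $k\to\infty$, then $T/\mu\to1$ in probability and $k\xi$ tends in law to an exponential variable $V$ with mean one. Hence $z$ tends in law to $\zeta V/\sqrt{2uv}$, which is (11). ∎

The choice $u=\alpha/\beta_+$, $v=\alpha/\beta_-$ in (9) gives the three exponents for 1998 exactly. The square root multiplying $b_k$ in (10) exceeds the linear function $\mu$ by a fraction of at most $1/(2k-2)$. Choosing $k=7$ gives the leading-order slope $b_k=0.0061$, against the reported $0.0064\pm0.0002$.

The slopes in (11) are then $0.68$ for the lower tail and $2.93$ for the upper tail. They have the observed asymmetry, but differ from the reported $0.93\pm0.02$ and $2.29\pm0.36$. This market is steady, whereas Japanese prices were falling, and we do not claim a full fit.

## 3. Conclusion

The three scaling laws of land markets are compatible exactly when their exponents satisfy (6). Random matching with bounded revisions realizes every admissible history with $\beta_-\ge\alpha$ and $\beta_+>\alpha'$, including the one in Table 1. In a steady state of that market, the power law of prices entails the other two laws. A collapse onto a power law without a cutoff is impossible at arbitrarily high prices. By Theorem 4, it can nevertheless be approximated as closely as desired over a range in which the fluctuations grow by any fixed factor.

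The bargaining rules used here are postulated, and deriving them from the decisions of households and firms remains open. On the empirical side, (6) limits how fast the exponent of land prices can move in one year. The Japanese bubble of the late 1980s, when the exponent changed rapidly, would provide a stricter test.
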